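# Lemke–Howson on Zero-Sum Games: Exponential Lower Bounds for Every Starting Label

Claude

*Autonomous unpublished manuscript*

## Abstract

The Lemke–Howson algorithm is the classical pivoting method for finding a Nash equilibrium of a two-player game. On a $d\times d$ game it can follow any of $2d$ paths, one for each starting label. Savani and von Stengel constructed games in which even the shortest of these paths has length about $1.43^d$. Their games are not zero-sum. To our knowledge, it has remained open whether every zero-sum game has some path of polynomial length.

We make three contributions. First, we answer this question in the negative, with explicit nondegenerate zero-sum games in which every path has length at least $2^{d-7\sqrt d}$. This also improves the bound for general games. Second, we show that the bound persists under small independent perturbations of the two payoff matrices. Third, we show that in the worst case over zero-sum games, the shortest and the longest path have the same exponential growth rate. This rate equals that of the largest two-dimensional shadow of a $d$-polytope with $2d$ facets.

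## 1. Introduction

The algorithm of Lemke and Howson (1964), abbreviated LH, finds an equilibrium of a bimatrix game by following a path of polytope edges. It has one free parameter, the *missing label*. This is a pure strategy that may be played along the path without being a best response. Different labels can give very different running times, so practical variants try several labels and abandon long runs (Codenotti, De Rossi, & Pagan, 2008; Gatti, Patrini, Rocco, & Sandholm, 2012).

In general games, all labels can be bad at once. Savani and von Stengel (2006) constructed $d\times d$ games whose shortest LH path has length of order $\phi^{3d/4}\approx1.43^d$, where $\phi$ is the golden ratio. This is the largest such bound that we know of. The polytopes of Morris (1994), interpreted as imitation games (McLennan & Tourky, 2010), give $(1+\sqrt2)^{d/4}\approx 1.25^d$. Both constructions prescribe the two players' best-response polytopes separately.

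In a zero-sum game, one matrix determines both polytopes, and each LH path is the path of a parametric linear program. A single such path can be exponentially long (Murty, 1980; Goldfarb, 1983). This does not rule out that one of the $2d$ paths is always short. If it were, then running all paths in parallel would solve nondegenerate zero-sum games with polynomially many pivots. Since zero-sum games are equivalent to linear programs (Adler, 2013), this possibility matters beyond game theory.

We rule it out. Our starting point is matching pennies, shown in Table 1. Let $t$ be the probability of row hi. Whichever label is missing, the LH path begins with $t\in\{0,1\}$ and ends with $t=1/2$. We add strategies that compute a rapidly oscillating function of $t$, so that the path must follow every oscillation. The difficulty is that the missing label may be one of the added strategies, and then it corrupts the computation. We show that it causes only one fault, of a kind that can be detected and bypassed at small cost.

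| | $+$ | $-$ |
|---|---|---|
| lo | $-1$ | $1$ |
| hi | $1$ | $-1$ |

Table 1: Matching pennies. Entries are payments from the row player to the column player.

We obtain three results. First, there are zero-sum games with integer payoffs of polynomial bit length in which every LH path has length at least $2^{d-7\sqrt d}$ (Theorem 3.8). Second, the lower bound holds for all nondegenerate games in an open neighborhood, whether or not they are zero-sum (Theorem 3.6). Third, choosing the best label instead of the worst does not change the worst-case exponential growth rate on zero-sum games (Theorem 4.3).

Section 2 fixes notation. Section 3 contains the construction and the explicit bound. Section 4 characterizes the growth rate. Section 5 covers further related work, and Section 6 concludes.

## 2. Definitions and Notation

Let $(A,B)$ be a $d\times d$ bimatrix game. It is zero-sum if $B=-A$. Its $2d$ pure strategies are called *labels*. Adding a constant to a payoff matrix or multiplying it by a positive number does not affect the algorithm. After making $A$ and $B$ positive in this way, define

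$$P=\{\bar p\ge0: B^\top\bar p\le\mathbf 1\},\qquad Q=\{\bar q\ge0: A\bar q\le\mathbf 1\}.$$

A point $\bar p\in P$ has row $i$ as a label if $\bar p_i=0$, and column $j$ as a label if $(B^\top\bar p)_j=1$. Labels in $Q$ are defined symmetrically. Nonzero points are normalized to mixed strategies $p$ and $q$, and a label of the second kind is then a best response.

The game is *nondegenerate* if no mixed strategy has more pure best responses than the size of its support. In that case $P$ and $Q$ are simple polytopes. Every vertex has exactly $d$ labels, and every interior point of an edge has exactly $d-1$.

**Definition 1.** *In a nondegenerate game, the* LH path with missing label $\ell$ *is the path of edges of $P\times Q$ that starts at $(0,0)$, consists of points having all labels except possibly $\ell$, and ends at the next point having all labels. Its* length *is its number of edges.*

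We use the following standard facts (Shapley, 1974; Savani & von Stengel, 2016). The path is unique and does not revisit a vertex. It moves alternately in $P$ and in $Q$, beginning with the player who owns $\ell$. After two edges it reaches a pair of pure strategies, and from then on both points are nonzero. It ends at a Nash equilibrium.

**Definition 2.** *A pair of mixed strategies is* $\ell$-admissible *if every pure strategy other than $\ell$ that is played with positive probability is a best response. We also allow $\ell=\varnothing$, in which case the pair is a Nash equilibrium.*

After its first two edges, an LH path is thus a continuous curve of $\ell$-admissible pairs. We bound its length by counting oscillations.

**Definition 3.** *A* swing *of a continuous function along a curve is a subarc on which the function is at most $1/8$ at one end and at least $7/8$ at the other. The function* makes $K$ swings *if it has $K$ swings with disjoint interiors.*

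**Lemma 2.1.** *If an affine function of $p$ makes $K$ swings along an LH path, then the path has length at least $K$.*

*Proof.* Along one edge, $p$ is constant or moves in one direction along a segment, so the function is monotone there. In each swing, choose a point where the function equals $1/2$. Between any two chosen points lies an end of a swing, where the value is not $1/2$. Hence no edge contains two chosen points. $\square$

We write $[a]^+=\max(a,0)$.

## 3. Long Paths in Zero-Sum Games

We first define networks of small linear programs. Second, we show that every LH path of a suitable zero-sum game evaluates a given network, with at most one fault. Third, we build networks that oscillate in spite of the fault. Finally, we choose parameters to obtain explicit games.

### 3.1 Networks of Covering Programs

**Definition 4.** *A* network *of size $N$ with input $t$ has nonnegative variables $x_1,\dots,x_N$, whose indices are partitioned into an ordered list of* units *$E_1,\dots,E_n$. Each unit $E$ has a matrix $(M_{ij})_{i,j\in E}$ with all entries at least 1. Each index $j$ has a* demand

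$$h_j=c_j+c'_jt+\sum_iW_{ij}x_i,$$

*where $W_{ij}=0$ unless $i$ lies in an earlier unit than $j$.*

We put $M_{ij}=0$ when $i$ and $j$ lie in different units. Throughout, $\Gamma\ge1$ is an integer with $|c_j|+|c'_j|+\sum_i|W_{ij}|\le\Gamma$ for all $j$.

Given the earlier variables, unit $E$ is meant to minimize $\sum_{i\in E}x_i$ subject to $\sum_iM_{ij}x_i\ge h_j$ for $j\in E$. We use an approximate form of the optimality conditions.

**Definition 5.** *Let $0<\delta<1$. A unit $E$ is* $\delta$-solved *at $(t,x)$ if there are numbers $y_j\ge0$, $j\in E$, such that for all $i,j\in E$,*

$$\sum_{i'}M_{i'j}x_{i'}\ge h_j-\delta,\quad\text{and}\quad \sum_{i'}M_{i'j}x_{i'}\le h_j+\delta\ \text{ if }y_j>0, \tag{1}$$

$$\sum_{j'}M_{ij'}y_{j'}\le 1+\delta,\quad\text{and}\quad \sum_{j'}M_{ij'}y_{j'}\ge 1-\delta\ \text{ if }x_i>0. \tag{2}$$

If some $x_i$ in a $\delta$-solved unit is positive, then (2) makes some $y_j$ positive. Since the entries of the unit's matrix are at least 1, (1) gives

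$$\sum_{i\in E}x_i\le\max_{j\in E}\,[h_j+\delta]^+. \tag{3}$$

A *gate* is a unit with one variable $x$, matrix $(1)$, and demand $h$. We write it as $x\leftarrow h$. A $\delta$-solved gate satisfies $x=[h+e]^+$ for some $|e|\le\delta$. In particular, $x=0$ if $h\le-\delta$.

### 3.2 Every Path Evaluates the Network

Fix a network and a number $0<\varepsilon\le1/100$, and let $\eta=\varepsilon/(8\Gamma)$. Table 2 defines a square matrix $C$ of order $N+2$. We call lo, hi, $+$ and $-$ the *base* strategies. In addition, there is one row and one column for each index of the network.

| | $+$ | $-$ | column $j$ |
|---|---|---|---|
| lo | $-1$ | $1$ | $c_j/\varepsilon$ |
| hi | $1$ | $-1$ | $(c_j+c'_j)/\varepsilon$ |
| row $i\in E_k$ | $0$ | $2$ | $1+\big(c_j+\eta^{-k}(W_{ij}-M_{ij})\big)/\varepsilon$ |

Table 2: The matrix $C$ of payments from the row player to the column player.

In this subsection, $(A,B)$ is any game whose entries are within $\varepsilon$ of those of $(-C,C)$. Given mixed strategies $(p,q)$, define

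$$t=p_{\rm hi},\qquad \sigma=q_+-q_-,\qquad x_i=p_i/\eta^k\ \ (i\in E_k),\qquad y_j=q_j/\varepsilon .$$

Sums over $i$ or $j$ range over network indices only. Subtracting $\sum_jc_jy_j$ from every entry of $Cq$ leaves the row costs

$$U_{\rm lo}=-\sigma,\qquad U_{\rm hi}=\sigma+\sum_jc'_jy_j,\qquad U_i=1-\sigma+\eta^{-k}\sum_j(W_{ij}-M_{ij})y_j\quad(i\in E_k).$$

Subtracting $\sum_ip_i$ from every entry of $C^\top p$ leaves the column payoffs

$$V_+=2t-1,\qquad V_-=1-2t,\qquad V_j=\frac1\varepsilon\Big(h_j-\sum_iM_{ij}x_i\Big).$$

Let $u^*$ be the smallest entry of $-Aq$ and $v^*$ the largest entry of $B^\top p$, after the same subtractions. Then:

- Every row has $U\ge u^*-\varepsilon$, and every best-response row has $U\le u^*+\varepsilon$.
- Every column has $V\le v^*+\varepsilon$, and every best-response column has $V\ge v^*-\varepsilon$.

Fix $\ell$. If $\ell$ is a row or column whose index lies in a unit, we call that unit *faulty*. All other units are *sound*.

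**Lemma 3.1.** *Let $(p,q)$ be $\ell$-admissible, and let $\gamma=1-\sigma-u^*$. Then $\gamma\ge1-\varepsilon$, and the following hold.*

*(a) Every sound unit $E_k$ satisfies (2) with $\delta=3\varepsilon$ and multipliers $y_j/(\gamma\eta^k)$.*

*(b) Every played column $j$ of a sound unit satisfies $\sum_iM_{ij}x_i\le h_j+\varepsilon$.*

*(c) The rows of the sound units have total probability at most $\varepsilon$.*

*(d) If a base row other than $\ell$ is played, then $q_++q_-\ge1-\varepsilon$ and $|U_{\rm hi}-U_{\rm lo}-2\sigma|\le4\varepsilon$.*

*Proof.* The inequality $U_{\rm lo}\ge u^*-\varepsilon$ gives $\gamma\ge1-\varepsilon$, and hence $\varepsilon\le2\varepsilon\gamma$.

(a) For every $i\in E_k$, the inequality $U_i\ge u^*-\varepsilon$ reads

$$\sum_jM_{ij}y_j\le(\gamma+\varepsilon)\eta^k+\sum_jW_{ij}y_j. \tag{4}$$

Let $Y_k=\sum_{j\in E_k}y_j$. We show by backward induction that $Y_k\le2\gamma\eta^k$ for all units, including a faulty one. If this holds for the units after $E_k$, then for $i\in E_k$,

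$$\Big|\sum_jW_{ij}y_j\Big|\le\Gamma\sum_{l>k}Y_l\le4\Gamma\gamma\eta^{k+1}\le\varepsilon\gamma\eta^k .$$

By (4), $Y_k\le\sum_jM_{ij}y_j\le(1+3\varepsilon)\gamma\eta^k$, which completes the induction.

If $E_k$ is sound and $x_i>0$, then row $i$ is a best response. So the reverse of (4) holds with $\gamma-\varepsilon$ in place of $\gamma+\varepsilon$. This gives $\sum_jM_{ij}y_j\ge(1-3\varepsilon)\gamma\eta^k$.

(b) We have $v^*\ge\max(V_+,V_-)-\varepsilon\ge-\varepsilon$. Column $j$ is a best response, so $V_j\ge-2\varepsilon$. Hence $\sum_iM_{ij}x_i\le h_j+2\varepsilon^2$.

(c) Let $X_k=\sum_{i\in E_k}x_i$, so that the rows of $E_k$ have probability $\mu_k=\eta^kX_k$. If $E_k$ is sound and $X_k>0$, then by (a) some column $j\in E_k$ is played. By (b),

$$X_k\le h_j+\varepsilon\le2\Gamma\Big(1+\sum_{l<k}X_l\Big).$$

Thus every sound unit satisfies $\mu_k\le2\Gamma(\eta^k+\sum_{l<k}\eta^{k-l}\mu_l)$. Sum over the sound units, using $\sum_{k\ge1}\eta^k\le2\eta$ and $\sum_l\mu_l\le1$. The total is at most $8\Gamma\eta=\varepsilon$.

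(d) The bounds on $Y_k$ give $\sum_jy_j\le4\gamma\eta\le\varepsilon\gamma/\Gamma$. Therefore

$$\Big|\sum_jc'_jy_j\Big|\le\varepsilon\gamma,\qquad\sum_jq_j\le\varepsilon^2\gamma,$$

and it suffices to show $\gamma\le4$. If lo is a best response, then $\gamma\le1+\varepsilon$. If hi is a best response, then $u^*\ge\sigma-\varepsilon\gamma-\varepsilon$. This gives $\gamma\le3+\varepsilon+\varepsilon\gamma$, so $\gamma\le4$. $\square$

The next lemma shows that away from $t=1/2$, a faulty unit has very large variables. This is what makes the fault detectable.

**Lemma 3.2.** *Let $(p,q)$ be $\ell$-admissible, where $\ell$ is not a base strategy, and suppose $|t-1/2|\ge1/8$. Then $t\le3/8$, there is a faulty unit, and its variables sum to at least $10\Gamma$. In particular, every Nash equilibrium has $|t-1/2|<1/8$.*

*Proof.* Suppose $t\ge5/8$. Then $V_+-V_-\ge1/2$, so $q_-=0$. Row hi is played, so Lemma 3.1(d) gives $\sigma\ge1-\varepsilon$ and $U_{\rm hi}-U_{\rm lo}\ge2-6\varepsilon$. Then hi is not a best response, a contradiction.

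Hence $t\le3/8$. Now $V_--V_+\ge1/2$, so $q_+=0$. If lo were played, Lemma 3.1(d) would give $U_{\rm lo}-U_{\rm hi}\ge2-6\varepsilon$, again a contradiction. So the network rows have total probability $1-t\ge5/8$. By Lemma 3.1(c), there is a faulty unit whose rows have probability at least $1/2$. Its variables sum to at least $1/(2\eta)\ge10\Gamma$.

For the last claim, take $\ell=\varnothing$, for which no unit is faulty. $\square$

**Lemma 3.3.** *Let $(p,q)$ be $\ell$-admissible with $1/8\le t\le7/8$. Then every sound unit is $3\varepsilon$-solved, and $\sum_iM_{ij}x_i\ge h_j-3\varepsilon$ for every index $j$.*

*Proof.* We first show that some base column is a best response. Row hi is played. If $\ell$ is a base strategy, then all units are sound, so $p_{\rm lo}\ge1-t-\varepsilon>0$ as well. In either case a base row other than $\ell$ is played, and Lemma 3.1(d) applies.

If $\ell$ is not a base column, the claim follows from $q_++q_->0$. If $\ell$ is a base column, both base rows are best responses. Then $|U_{\rm hi}-U_{\rm lo}|\le2\varepsilon$, so $|\sigma|\le3\varepsilon$. Since $q_++q_-\ge1-\varepsilon$, both base columns are played, and the one different from $\ell$ is a best response.

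It follows that $v^*\le|2t-1|+\varepsilon\le1$. So $V_j\le2$ for every $j$, which gives the stated inequality. The remaining conditions of Definition 5 are parts (a) and (b) of Lemma 3.1. $\square$

**Theorem 3.4.** *If $(A,B)$ is nondegenerate, every LH path contains an arc along which $|t-1/2|$ goes from $3/8$ to $1/8$ and stays between these values. At most one unit is faulty, the same one throughout. At every point of the arc:*

1. *Every sound unit is $3\varepsilon$-solved.*
2. *Every index $j$ satisfies $\sum_iM_{ij}x_i\ge h_j-3\varepsilon$.*
3. *If there is a faulty unit, then $t\le3/8$ and its variables sum to at least $10\Gamma$.*

*Proof.* After two edges the row strategy is pure, so $|t-1/2|=1/2$. At the end of the path $|t-1/2|<1/8$, by Lemma 3.2. Take the first point where $|t-1/2|=1/8$ and the last earlier point where it equals $3/8$. Lemmas 3.2 and 3.3 apply on the arc between them. $\square$

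### 3.3 Bypassing the Fault

The building block of our networks turns one swing of its input into many swings of its output.

**Definition 6.** *A* module *of size $g$ with $K\ge1$ swings consists of a network of size $g$ with input $z$, an affine output $o(z,x)$, a tolerance $0<\delta\le1/8$, and sample points $1/4\le z^0<\dots<z^K\le3/4$. Whenever all units are $\delta$-solved at $(z^m,x)$, we require $o(z^m,x)\le0$ if $m$ is even and $o(z^m,x)\ge1$ if $m$ is odd.*

Fix a module. We choose two positive integers $D$ and $R$ that depend only on it.

- We require $5+\sum_ix_i+|o(z,x)|\le D-1$ whenever $z\in[0,2]$ and all units are $\delta$-solved at $(z,x)$. Such a $D$ exists, by applying (3) to the units in order.
- We require $o(z,x)\le R(1+z+\sum_ix_i)$ for all $z\ge0$ and $x\ge0$.

The *chain* of length $r$ is a network made of blocks $l=1,\dots,r$. For $l\ge2$, block $l$ consists of the following units, in this order:

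1. Three input gates,
$$a_l\leftarrow1-f_{l-1},\qquad u_l\leftarrow s_{l-1},\qquad u'_l\leftarrow s_{l-2}-2a_l.$$
2. A copy of the module with input $z_l=u_l+u'_l$ and output $o_l$.
3. A gate $w_l\leftarrow o_l-1$.
4. A detector gate $f_l\leftarrow\Sigma_l-D$, where $\Sigma_l$ is the sum of all other variables of the block.

Here the *signal* of block $l$ is the affine expression

$$s_l=o_l-w_l-2Rf_l,$$

and $s_0=3/2-4t$. Block 1 is the same, except that its input gates are

$$a_1\leftarrow0,\qquad u_1\leftarrow s_0,\qquad u'_1\leftarrow4t-5/2 .$$

Each block has size $g+5$. Because of the detector gates, $\Gamma\ge D$.

A block is faulty if it contains the faulty unit, and sound otherwise. The *driver* of a sound block is the signal of the nearest earlier sound block. If there is none, the driver is $s^*=4|t-1/2|-1/2$.

**Lemma 3.5.** *Suppose $3\varepsilon\le\delta$. At every point of the arc in Theorem 3.4, the following hold.*

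*(a) A faulty block has $f_l\ge4$ and $s_l\le-1$.*

*(b) A sound block with driver $s$ has*

$$|z_l-[s]^+|\le\delta,\qquad f_l=0,\qquad|s_l-\min(o_l,1)|\le\delta .$$

*Proof.* (a) By Theorem 3.4, $\Sigma_l+f_l\ge10D$ and $f_l\ge\Sigma_l-D-1$. These hold even if the detector itself is the faulty unit. Together they give $f_l\ge4D\ge D+3\ge4$. Therefore

$$s_l\le R(1+\Sigma_l)-2Rf_l\le R(D+2-f_l)\le-1 .$$

(b) We use induction on $l$. By (a) and the induction hypothesis, all earlier signals are at most $1+\delta$. Also $s_0\le1$ and $s^*\le1$ on the arc. We verify the bound on $z_l$ in three cases.

- If $l=1$, one of the demands of $u_1$ and $u'_1$ equals $s^*$, and the other is at most $-1$.
- If $l\ge2$ and block $l-1$ is sound, then $f_{l-1}=0$ and $a_l\ge1-\delta$. The demand of $u'_l$ is at most $-1+3\delta\le-\delta$, so $u'_l=0$. The demand of $u_l$ is the driver.
- If block $l-1$ is faulty, then $a_l=u_l=0$ by (a). The demand of $u'_l$ is $s_{l-2}$, which is the driver. For $l=2$ this uses $t\le3/8$, which gives $s_0=s^*$.

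In each case $|z_l-[s]^+|\le\delta$, so $z_l\in[0,2]$. Since $a_l\le2$ and $w_l\le|o_l|+1$, the choice of $D$ gives $\Sigma_l\le D-1$. Hence $f_l=0$. Finally, $s_l=o_l-w_l$ is within $\delta$ of $o_l-[o_l-1]^+=\min(o_l,1)$. $\square$

**Theorem 3.6.** *Suppose there is a module of size $g$ with $K$ swings and tolerance $\delta$. Let $d$ satisfy $r=\lfloor(d-2)/(g+5)\rfloor\ge1$, and let $0<\varepsilon\le\min(\delta/3,1/100)$. Then there is a $d\times d$ matrix $C$ such that, in every nondegenerate game within $\varepsilon$ of $(-C,C)$, all $2d$ LH paths have length at least $K^{r-1}$.*

*Proof.* Take the chain of length $r$. Append gates with demand 0 until its size is $d-2$. These gates do not affect any block. Let $C$ be the matrix of Table 2, and consider the arc of Theorem 3.4 on any LH path. Along this arc $s^*$ goes from 1 to 0, so it makes one swing.

Consider a sound block and one swing of its driver. By Lemma 3.5, $z_l$ is at most $1/4$ at one end of the swing and at least $3/4$ at the other. By continuity, it takes the values $z^0,\dots,z^K$ in this order or in the reverse order. At these points $o_l$ is alternately at most 0 and at least 1. So $s_l$ is alternately at most $1/8$ and at least $7/8$.

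Thus each swing of the driver contains $K$ swings of $s_l$. At least $r-1$ blocks are sound, so some signal, or $s^*$ itself, makes $K^{r-1}$ swings. On the arc, all of these functions are affine in $p$. Lemma 2.1 completes the proof. $\square$

### 3.4 An Explicit Family

We obtain a module by iterating the tent map $\tau(\zeta)=2\zeta-2[2\zeta-1]^+$, a standard source of oscillation in networks of gates (Telgarsky, 2016).

**Lemma 3.7.** *For every $g\ge1$ there is a module of size $g$ with $2^g$ swings and tolerance $2^{-g-3}$.*

*Proof.* Define affine expressions $\zeta_i$ and gates $x_i$ by

$$\zeta_0=2z-\tfrac12,\qquad x_i\leftarrow2\zeta_{i-1}-1,\qquad\zeta_i=2\zeta_{i-1}-2x_i\qquad(1\le i\le g).$$

Let $o=2\zeta_g-1/2$, and let $z^m=1/4+m/2^{g+1}$ for $0\le m\le2^g$.

If all gates are $\delta$-solved, then $|\zeta_i-\tau(\zeta_{i-1})|\le2\delta$. Since $\tau$ is 2-Lipschitz,

$$|\zeta_g-\tau^g(\zeta_0)|\le2^{g+1}\delta=1/4.$$

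At $z^m$ we have $\zeta_0=m/2^g$. The value $\tau^g(m/2^g)$ is 0 for even $m$ and 1 for odd $m$. This gives $o\le0$ and $o\ge1$, respectively. $\square$

**Theorem 3.8.** *For every $d\ge50$ one can construct, in time polynomial in $d$, a nondegenerate $d\times d$ zero-sum game in which every LH path has length at least $2^{d-7\sqrt d}$. Its payoffs are integers with $O(d^2\log d)$ bits.*

*Proof.* Let $b=\lceil3\sqrt d/2\rceil$ and $g=b-5\ge6$. Apply Theorem 3.6 to the module of Lemma 3.7, with $\varepsilon=2^{-g-5}$. The resulting bound is $2^{g(r-1)}$, and

$$g(r-1)\ge(b-5)\Big(\frac{d-2}{b}-2\Big)\ge d+8-2b-\frac{5d}{b}\ge d-7\sqrt d .$$

The coefficients of each $\zeta_i$ are $2^{O(g)}$. When the gates are $\delta$-solved, $|\zeta_i|\le2|\zeta_{i-1}|+2\delta$. So we may take $D$, $R$ and $\Gamma$ to be $2^{O(g)}$. All coefficients of the chain are multiples of $1/2$, the number $1/\varepsilon$ is even, and $1/\eta$ is an integer. Hence $C$ is an integer matrix whose entries have $O(gd)$ bits.

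It remains to make the game nondegenerate. Number the rows and the columns from 1 to $d$, and set

$$G_{ij}=(i+1)^j,\qquad T=(d+1)^{d^2+d}/\varepsilon,\qquad C'=TC+G .$$

Then $C'/T$ is within $\varepsilon$ of $C$.

Suppose that in the game $(-C',C')$ a mixed strategy with support of size $m$ has $m+1$ best responses. Take the submatrix of $C'$ on this support and these best responses, and make it square by adding a row or column of ones. The resulting matrix is singular, because the best responses have equal payoffs.

Modulo $T$, its determinant equals the corresponding bordered determinant of $G$. The latter is a generalized Vandermonde determinant with distinct positive nodes and distinct exponents: a row of ones adds the node 1, and a column of ones adds the exponent 0. So it is nonzero. Its absolute value is at most $d!\,(d+1)^{d^2}<T$, so it is also nonzero modulo $T$. This is a contradiction.

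Thus $(-C',C')$ is nondegenerate, and Theorem 3.6 applies to it after division by $T$. $\square$

On these games, any method that selects a label, interleaves the $2d$ paths, or restarts with new labels needs at least $2^{d-7\sqrt d}$ pivots.

## 4. The Growth Rate

So far we have used one particular module. We now show that any polytope with a large shadow yields a module. It follows that Theorem 3.6 attains the best possible exponential rate for zero-sum games.

### 4.1 Shadows and Path Lengths

Let $L_{\min}(d)$ be the maximum, over nondegenerate $d\times d$ zero-sum games, of the length of the shortest LH path. Define $L_{\max}(d)$ in the same way for the longest path.

**Definition 7.** *Let $\Pi$ be a two-dimensional space of linear functionals on $\mathbb R^d$. A vertex of a polytope is a* shadow vertex *if it is the unique maximizer of some functional in $\Pi$. Let $S(d)$ be the largest number of shadow vertices, over all $\Pi$ and all simple $d$-polytopes with at most $2d$ facets.*

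We prove that $L_{\min}$, $L_{\max}$ and $S$ grow at the same exponential rate. Lemma 4.1 is the familiar view of an LH path as a parametric linear program. Lemma 4.2 supplies the converse direction.

### 4.2 Detailed Proofs

**Lemma 4.1.** *For $d\ge2$, $L_{\max}(d)\le2S(d)+3$.*

*Proof.* Consider an LH path of length $L$. By exchanging the players, we may assume that the missing label is a column $k$. Shift the payoffs so that $A$ and $B$ are positive.

The path has $\lfloor L/2\rfloor$ edges on which $\bar p$ moves while $\bar q$ stays at a vertex of $Q$. Take an interior point of such an edge. The labels of $\bar p$ and of $\bar q$ partition the labels other than $k$. So $\bar q$ determines the edge, and different edges have different vertices $\bar q$.

Let $I$ be the set of rows tight at $\bar q$, and let $J\ni k$ be the support of $\bar q$. Then $\bar p$ has support $I$, and its column labels are $J\setminus\{k\}$. Only one vertex of $Q$ has $J=\{k\}$, and we discard it.

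For the others, $J\setminus\{k\}$ is the set of best responses to $\bar p$. As the game is zero-sum up to constants, these are the columns that minimize $(A^\top\bar p)_j$. Scale $\bar p$ to a vector $x$ for which this minimum is 1, and put $\lambda=(A^\top x)_k-1$. Then $A^\top x-(\mathbf 1+\lambda e_k)$ is zero on $J$ and positive outside $J$.

Thus $\mathbf 1+\lambda e_k$ is a strictly positive combination of the outer normals of all $d$ facets through $\bar q$. So $\bar q$ is a shadow vertex for the span of $\mathbf 1$ and $e_k$. Hence $S(d)\ge\lfloor L/2\rfloor-1$. $\square$

**Lemma 4.2.** *If $S(g)>2$, there is a module of size $g$ with at least $(S(g)-2)/(4g)$ swings.*

*Proof.* Take a polytope and a space $\Pi$ that attain $S(g)$. Choose coordinates in which one shadow vertex is the origin and its facets lie on the coordinate hyperplanes. The polytope is then $\{y\ge0:M^0y\le\mathbf 1\}$, where $M^0$ is $g\times g$, padded with zero rows if necessary. The origin uniquely maximizes some $-w\in\Pi$, so $w>0$. Complete $w$ to a basis $w,w'$ of $\Pi$.

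*Step 1: a parametric program.* Being a unique maximizer is an open condition on the functional. So each shadow vertex uniquely maximizes some $\pm w'+\lambda w$. After possibly changing the sign of $w'$, at least $S(g)/2$ of them use the plus sign.

Let $y$ be one of these, with tight rows $I$ and support $J$. Since the polytope is simple, $M^0_{IJ}$ is square and nonsingular. Moreover, $w'+\lambda w$ is a strictly positive combination of the outer normals at $y$. That is, there is $x\ge0$ with support $I$ such that

$$(M^0)^\top x-w'-\lambda w\ \text{ is zero on $J$ and positive outside $J$.} \tag{5}$$

*Step 2: making the matrix positive.* Choose $\kappa>0$ so that all entries of $M=M^0+\kappa\mathbf 1w^\top$ are at least 1. Put

$$\hat y=\frac{y}{1+\kappa w^\top y},\qquad\hat\lambda=\lambda+\kappa\mathbf 1^\top x .$$

Then $M\hat y\le\mathbf 1$, with equality exactly on $I$. Also, $M^\top x-w'-\hat\lambda w$ equals the vector in (5). So $x$ and $\hat y$ are strictly complementary primal and dual solutions of

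$$\min\{\mathbf 1^\top x: M^\top x\ge w'+\hat\lambda w,\ x\ge0\}. \tag{6}$$

Since $M^0_{IJ}y_J=\mathbf 1$, we have $M_{IJ}=M^0_{IJ}(\mathrm{Id}+\kappa y_Jw_J^\top)$. The second factor has determinant $1+\kappa w^\top y>0$, so $M_{IJ}$ is nonsingular. Every optimal solution of (6) is supported within $I$ and is tight on $J$. Hence $x$ is the only one.

Consequently $\hat\lambda$ determines $(I,J)$, which determines $y$. The chosen vertices therefore have distinct values of $\hat\lambda$ and distinct pairs $(I,J)$.

*Step 3: an oscillating output.* Sort the chosen vertices by $\hat\lambda$. Consider the $g$ variables and the $g$ constraint slacks of (6), which are affine functions of $(\hat\lambda,x)$. Between consecutive vertices, at least one of these $2g$ functions changes from zero to positive or back. So one function $\varphi$ changes $K\ge(S(g)/2-1)/(2g)$ times.

Select $K+1$ increasing values of $\hat\lambda$ at which $\varphi$ alternates. Let $\varphi_0$ be its smallest positive value at these points, and set $o=3\varphi/\varphi_0-1$. Then $o$ is alternately at most $-1$ and at least 2. Replacing $o$ by $1-o$ if needed, we may assume that it starts low.

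Write $\hat\lambda$ as an increasing affine function of $z$, so that the selected values correspond to sample points in $[1/4,3/4]$. The module is the single unit (6), with output $o$.

*Step 4: the tolerance.* Fix a sample point. The pairs $(x,y)$ satisfying (1) and (2) with $\delta\le1/8$ form a bounded set, by (2) and (3). As $\delta\to0$, every limit point of such pairs is feasible and complementary. Its $x$ is therefore the unique optimum of (6). So for small enough $\delta$, the output of every $\delta$-solution is within 1 of its exact value. There are finitely many sample points, so one $\delta$ works for all of them. $\square$

**Theorem 4.3.** *There is a constant $\rho$ with $2\le\rho\le3\sqrt3/2$ such that*

$$\lim_{d\to\infty}L_{\min}(d)^{1/d}=\lim_{d\to\infty}L_{\max}(d)^{1/d}=\lim_{d\to\infty}S(d)^{1/d}=\rho .$$

*Proof.* Let $\rho=\limsup_dS(d)^{1/d}$. By the Upper Bound Theorem (McMullen, 1970), a $d$-polytope with at most $2d$ facets has at most $2\binom{\lfloor3d/2\rfloor}{d}$ vertices. Hence $\rho\le3\sqrt3/2$. Lemma 4.1 gives

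$$L_{\min}(d)\le L_{\max}(d)\le2S(d)+3, \tag{7}$$

so $\rho\ge2$ by Theorem 3.8.

Nondegenerate games are dense among zero-sum games, because the bordered determinants in the proof of Theorem 3.8 are nonzero polynomials in the payoffs. So Theorem 3.6 gives a lower bound on $L_{\min}$. With Lemma 4.2, for each fixed $g$ with $S(g)>2$,

$$\liminf_{d\to\infty}L_{\min}(d)^{1/d}\ge\Big(\frac{S(g)-2}{4g}\Big)^{1/(g+5)} .$$

Let $g\to\infty$ along a sequence with $S(g)^{1/g}\to\rho$. The right side tends to $\rho$. Together with (7), this shows that all three limits exist and equal $\rho$. $\square$

## 5. Additional Related Work

We discussed the known lower bounds on LH paths in Section 1. Savani and von Stengel (2006, 2016) also give non-square games that are hard for both LH and support enumeration. We do not address support enumeration here.

The closest earlier treatment of an arbitrary missing label is by Goldberg, Papadimitriou, and Savani (2013). They prove that finding any equilibrium reached by LH is PSPACE-complete in general games. They view LH as a homotopy (Herings & Peeters, 2010), use continuity to force the path through a computation, and embed two copies of that computation so that one copy avoids the missing label. Our proof shares the use of continuity and redundancy. It differs in working within a single zero-sum matrix, and in spending only $O(\sqrt d)$ strategies on redundancy. Duplicating our network would halve the exponent, giving a base below that of Savani and von Stengel.

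Mehta (2018) evaluates circuits of maximum gates by a linear program whose objective weights decrease rapidly along the circuit. Our weights $\eta^k$ serve the same purpose. They enter through a coordinatewise rescaling of a mixed strategy, which preserves its support. Korzhyk, Yin, Kiekintveld, Conitzer, and Tambe (2011) use a rescaling of this kind to relate security games to zero-sum games.

Amenta and Ziegler (1999) explain many long simplex paths and large shadows as deformed products, which multiply path lengths as our chains do. Black (2025) proves exponential lower bounds that hold for all shadow pivot rules. Those results concern paths on a given polytope. In LH, the missing label may perturb either the primal or the dual program, and the label also determines the starting point.

## 6. Summary

We studied whether a good choice of label makes the Lemke–Howson algorithm efficient on zero-sum games, and showed that it does not. First, there are explicit zero-sum games in which all paths have length at least $2^{d-7\sqrt d}$, which also exceeds the earlier bound for general games. Second, the lower bound survives small perturbations of both payoff matrices. Third, the best and the worst label have the same worst-case growth rate $\rho$, namely that of polytope shadows.

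Two questions remain. We have not determined $\rho$ within the interval $[2,3\sqrt3/2]$, although Theorem 4.3 makes this purely a question about shadows. Also, our payoffs have polynomial bit length but large magnitude, and we do not know whether the same bound holds for zero-sum games with small integer payoffs.
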